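\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OOO}{{\mathscr O}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\mmm}{{\mathfrak m}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bs}{\backslash}
\newcommand{\weakstar}{\overset{*}\rightharpoonup}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\covol}{\operatorname{Covol}}
\newcommand{\Nr}{\operatorname{\mathtt N}}

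\title{An elementary proof of the\\ generalised Mertens' formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parkkonen and Paulin used the geodesic flow of hyperbolic orbifolds to
count the Farey fractions of imaginary quadratic fields and of definite
rational quaternion algebras, and to prove that they equidistribute.
We give one short proof for both cases and for every ideal, which
consists of a Riemann sum estimate and an inclusion-exclusion
identity. It gives an explicit power saving for Lipschitz test
functions, uniformly in the ideal.
\end{abstract}

\section{Introduction}

The purpose of this note is to prove by elementary means the two
generalised Mertens' formulas of Parkkonen and Paulin \cite{PP1},
including their equidistribution statements, constants and error terms.

We write $\Delta_x$ for the Dirac mass at $x$, $\weakstar$ for
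weak-star convergence and $\Leb_E$ for the Lebesgue measure of a
Euclidean space $E$. For a bounded Lipschitz function $f$, we set
$\|f\|=\sup|f|+\Lip(f)$.

Let $\OOO$ be either the ring of integers of an imaginary quadratic
field $K\subset\CC$, or a maximal order in a definite quaternion
algebra $A$ over $\QQ$, seen inside Hamilton's algebra
$\HH=A\otimes_\QQ\RR$. Let $\mmm$ be a nonzero fractional left ideal of
$\OOO$, and let $\Nr(\mmm)$ be its norm (its reduced norm in the second
case). Consider the set of generating pairs
$$
P_\mmm(s)=\big\{(u,v)\in\mmm\times\mmm\;:\;
\OOO u+\OOO v=\mmm,\ \ |v|^2\le s\,\Nr(\mmm)\big\}\,,
$$
on which $o\in\OOO$ acts by $(u,v)\mapsto(u+ov,v)$. We study the
counting function and the measure
$$
\psi_\mmm(s)=\card\big(\OOO\bs P_\mmm(s)\big)\,,\qquad
\nu_{\mmm,s}=\sum_{(u,v)\in P_\mmm(s),\;v\neq0}\Delta_{uv^{-1}}\,.
$$
In the next two statements, $s\ge1$ and $f$ is any Lipschitz function on
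$\CC$ or $\HH$ supported in a ball of radius $R$. The implied constants
depend only on $\OOO$ and, where $f$ appears, on $R$.

\begin{theo}\label{theo:K}
Let $\OOO$ be the ring of integers of an imaginary quadratic field $K$,
with discriminant $D_K$ and Dedekind zeta function $\zeta_K$. Then
\begin{align*}
\psi_\mmm(s)&=\frac{\pi}{\sqrt{|D_K|}\;\zeta_K(2)}\;s^2+\bigO(s^{3/2})\,,\\
\nu_{\mmm,s}(f)&=\frac{2\pi}{|D_K|\,\zeta_K(2)}\;s^2\int f\,d\Leb_\CC
+\bigO(s^{3/2}\,\|f\|)\,.
\end{align*}
In particular,
$\displaystyle\frac{|D_K|\,\zeta_K(2)}{2\pi\,s^2}\;\nu_{\mmm,s}
\weakstar\Leb_\CC$ as $s\to+\infty$.
\end{theo}

\begin{theo}\label{theo:A}
Let $\OOO$ be a maximal order in a definite quaternion algebra $A$ over
$\QQ$, with reduced discriminant $D_A$. Then
\begin{align*}
\psi_\mmm(s)&=\frac{90\,D_A^2}{\pi^2\,\zeta(3)\prod_{p|D_A}(p^3-1)}\;s^4
+\bigO(s^{7/2})\,,\\
\nu_{\mmm,s}(f)&=\frac{360\,D_A}{\pi^2\,\zeta(3)\prod_{p|D_A}(p^3-1)}\;s^4
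\int f\,d\Leb_\HH+\bigO(s^{7/2}\,\|f\|)\,.
\end{align*}
In particular,
$\displaystyle\frac{\pi^2\,\zeta(3)\prod_{p|D_A}(p^3-1)}{360\,D_A\,s^4}\;
\nu_{\mmm,s}\weakstar\Leb_\HH$ as $s\to+\infty$.
\end{theo}

These statements contain the two theorems of \cite[\S3]{PP1} (Theorems
10 and 11 of the arXiv version, announced there as Theorems 1 and 2).
In loc.~cit., the saving is $s^{-\kappa}$ for an unspecified
$\kappa>0$, and the test functions are measured by a Sobolev norm of
high order. Such a norm dominates $\|f\|$ by Sobolev's embedding
theorem, so we obtain $\kappa=\frac12$.

The proof in \cite{PP1}, which is the only one that we know in this
generality, rests on the equidistribution of common perpendiculars
\cite{PP2}, and through it on the exponential mixing of the geodesic
flow. To find the constants, it uses the classification and the volumes
of the cusps of $\operatorname{SL}_2(\OOO)$, the covolume formulas of
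Humbert and Emery, and Eichler's mass formula. None of this is needed
here. Our starting point is that, once the condition
$\OOO u+\OOO v=\mmm$ is dropped, the fractions with a given denominator
form a finite subgroup of the torus $\CC/\OOO$ or $\HH/\OOO$, so that
summing over them is taking a Riemann sum. We then restore the
condition by one three-term identity at each rational prime, the same
for fields and for quaternion algebras.

Combining a lattice point count with M\"obius inversion is the classical
way to prove Mertens' formula over $\ZZ$ (see \cite[Thm.~330]{HW}), and
it is Schanuel's method \cite{Sch} for counting the points of projective
spaces over number fields. The counting of generating tuples by
inversion over a lattice of subgroups goes back to Hall \cite{Hal}.
When $\mmm=\OOO$, the counting claim of Theorem \ref{theo:K} is a result
of Grotz \cite[Satz 2]{Gro}, and Cosentino \cite[Th.~4]{Cos} proved the
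equidistribution with a rate. The closest elementary argument that we
know is in \cite[\S2--3]{PP3}. It averages the Euler function of a
number field by M\"obius inversion, a count of ideals or of lattice
points, Abel summation and a tail estimate. It relies on the
factorisation of ideals, and does not address the distribution of the
fractions. Working with pairs instead of the Euler function removes the
need for commutativity and gives counting and equidistribution at once.
Our lattice estimate holds for all ideals and all radii, so that there
is no partial summation, no tail to estimate and no use of ideal
classes.

The geometric method also distinguishes the quaternionic pairs according
to the class of $\OOO u\cap\OOO v$. This refinement is an intermediate
step in \cite{PP1}, which we bypass and do not reprove. We do not
consider the results of \cite[\S4--5]{PP1} on quadratic irrationals and
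binary forms.

Section \ref{sect:lattice} proves a counting and equidistribution
theorem on the torus. In Subsection \ref{subsect:proofs}, we unfold it
and evaluate its constant, which proves Theorems \ref{theo:K} and
\ref{theo:A}. Subsection \ref{subsect:optimal} is a complement, showing
that in the quaternionic case the supremum of the admissible exponents
$\kappa$ is $1$.

\section{Lattice counting and equidistribution}
\label{sect:lattice}

Let $E=\OOO\otimes_\ZZ\RR$, which is $\CC$ or $\HH$. Let $d\in\{2,4\}$
be its dimension and $\beta$ the volume of its unit ball. In this
section, the implied constants depend only on $\OOO$. Besides
Minkowski's convex body theorem, we use only the following three
textbook facts (for quaternion algebras, see \cite[Chap.~I--III]{Vig} or
\cite[Chap.~10, 13, 15, 16]{Voi}).

\smallskip
(1) The covolume $\omega$ of $\OOO$ in $E$ is $\frac12\sqrt{|D_K|}$ or
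$\frac14D_A$, and that of $\mmm$ is $\Nr(\mmm)^{d/2}\,\omega$.

\smallskip
(2) The ideal $\mmm$ is locally principal. Hence for every prime $p$,
the left $\OOO$-modules $\mmm/p\mmm$ and $\OOO/p\OOO$ are isomorphic.

\smallskip
(3) The ring $\OOO/p\OOO$ is described by the table below. It has $k_p$
maximal left ideals, each of index $q_p$.
$$
\begin{array}{l|l|c|c}
 & \OOO/p\OOO & k_p & q_p\\ \hline
p \text{ split in } K & \FF_p\times\FF_p & 2 & p\\
p \text{ inert in } K & \FF_{p^2} & 1 & p^2\\
p \text{ ramified in } K & \text{local, with residue field } \FF_p & 1 & p\\
p\nmid D_A & \operatorname{M}_2(\FF_p) & p+1 & p^2\\
p\mid D_A & \text{local, with residue field } \FF_{p^2} & 1 & p^2
\end{array}
$$
(The maximal left ideals of $\operatorname{M}_2(\FF_p)$ are the
annihilators of the $p+1$ lines of $\FF_p^2$.) In the two cases where
$k_p>1$, the ring has $q_p^2$ elements, and any two distinct maximal
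left ideals meet only in $0$. Let
$$
\delta=\prod_p\big(1-q_p^{-2}\big)\big(1-(k_p-1)\,q_p^{-2}\big)\,.
$$

\begin{theo}\label{theo:torus}
Let $g:E\to\CC$ be an $\OOO$-periodic Lipschitz function, with mean
value $\langle g\rangle$ on $E/\OOO$. For every $s>0$, we have
$$
\sum_{(u,v)\in\OOO\bs P_\mmm(s),\;v\ne0}g(uv^{-1})
=\frac{\beta\,\delta}{2\,\omega}\;\langle g\rangle\;s^d
+\bigO\big(\|g\|\,s^{d-\frac12}\big)\,.
$$
\end{theo}

We first sum over all pairs, generating or not. By an
{\it $\OOO$-lattice}, we mean a $\ZZ$-lattice $\aaa$ of full rank in $E$
such that $\OOO\aaa\subset\aaa$. We set
$|\aaa|=(\covol(\aaa)/\omega)^{1/d}$, so that $|\mmm|^2=\Nr(\mmm)$.
Right multiplication by $v\neq0$ is a similarity of $E$ with ratio
$|v|$, hence
\begin{equation}\label{eq:index}
[\aaa:\OOO v]=(|v|/|\aaa|)^d\qquad\text{for all } v\in\aaa-\{0\}\,.
\end{equation}
For $r>0$, let
$$
S_g(\aaa,r)=\sum_{v\in\aaa,\;0<|v|\le r}\ \ \sum_{u\in\aaa/\OOO v}
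g(uv^{-1})\,.
$$

\begin{lemm}\label{lem:riemann}
For every $\OOO$-lattice $\aaa$ and every $r>0$, with $t=r/|\aaa|$, we
have
$$
S_g(\aaa,r)=\frac{\beta}{2\,\omega}\;\langle g\rangle\;t^{2d}
+\bigO\big(\|g\|\,t^{2d-1}\big)\,.
$$
\end{lemm}

\dem Multiplying $\aaa$ and $r$ by the same positive real number, we may
assume that $|\aaa|=1$ and $r=t$. If $t<1$, the sum is empty by Equation
\eqref{eq:index}, and the claim holds since $t^{2d}\le t^{2d-1}$. Assume
that $t\ge1$.

By Minkowski's theorem, $\aaa$ contains some $w\ne0$ with
$|w|=\bigO(1)$. Since $\OOO w\subset\aaa$, every point of $E$ is within
distance $\rho$ of $\aaa$, for a constant $\rho$ depending only on
$\OOO$. The Voronoi cell $V$ of $\aaa$ at $0$, whose volume is $\omega$,
therefore lies in the ball $B(0,\rho)$.

Fix $v\in\aaa-\{0\}$. The sets $(u+V)v^{-1}$, for $u\in\aaa/\OOO v$,
tile $E/\OOO$ by $|v|^d$ pieces of equal volume. The mean of $g$ on such
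a piece differs from $g(uv^{-1})$ by at most $\rho\,\|g\|/|v|$. Adding
over the pieces gives
\begin{equation}\label{eq:inner}
\sum_{u\in\aaa/\OOO v}g(uv^{-1})
=\langle g\rangle\,|v|^d+\bigO\big(\|g\|\,|v|^{d-1}\big)\,.
\end{equation}
The union of the cells $v+V$, for $v\in\aaa$ with $|v|\le t$, is
contained in $B(0,t+\rho)$ and contains the (possibly empty) ball
$B(0,t-\rho)$. In particular there are $\bigO(t^d)$ such $v$. Since
$|v|^d=|x|^d+\bigO(t^{d-1})$ for $x\in v+V$, we get
$$
\sum_{v\in\aaa,\;|v|\le t}|v|^d
=\frac1\omega\int_{B(0,t)}|x|^d\,dx+\bigO(t^{2d-1})
=\frac{\beta}{2\,\omega}\,t^{2d}+\bigO(t^{2d-1})\,.
$$
Summing Equation \eqref{eq:inner} over $v$ proves the lemma.
\cqfd

We now detect the generating pairs. Let $\one_\aaa(u,v)$ be $1$ if both
$u$ and $v$ lie in $\aaa$, and $0$ otherwise.

\begin{lemm}\label{lem:sieve}
There are integers $\mu(\aaa)$, indexed by the $\OOO$-lattices
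$\aaa\subset\mmm$, such that for all $u,v\in\mmm$ with $v\neq0$,
\begin{equation}\label{eq:sieve}
\sum_\aaa\mu(\aaa)\,\one_\aaa(u,v)=
\begin{cases}1&\text{if }\OOO u+\OOO v=\mmm,\\0&\text{otherwise,}\end{cases}
\end{equation}
and such that, for every $\sigma>1$,
\begin{equation}\label{eq:series}
\sum_\aaa\frac{|\mu(\aaa)|}{[\mmm:\aaa]^\sigma}\le\zeta(\sigma)^2
\qquad\text{and}\qquad
\sum_\aaa\frac{\mu(\aaa)}{[\mmm:\aaa]^2}=\delta\,.
\end{equation}
\end{lemm}

\dem By Facts (2) and (3), exactly $k_p$ maximal submodules
$\mmm_{p,1},\dots,\mmm_{p,k_p}$ of $\mmm$ contain $p\mmm$, and they have
index $q_p$. If $k_p>1$, any two of them intersect in $p\mmm$, which has
index $q_p^2$. Thus $\{u,v\}$ is contained in none, in exactly one, or
in all of them. It follows that the function
$$
\chi_p=\one_\mmm-\sum_{i=1}^{k_p}\one_{\mmm_{p,i}}+(k_p-1)\,\one_{p\mmm}
$$
takes at $(u,v)$ the value $1$ in the first case, and $0$ otherwise.

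The submodule $\OOO u+\OOO v$ has finite index in $\mmm$. If it is
proper, then it lies in some $\mmm_{p,i}$, because a finite simple
module is killed by a prime. Hence the right hand side of Equation
\eqref{eq:sieve} is $\prod_p\chi_p(u,v)$. When $p$ does not divide
$[\mmm:\OOO v]$, only the first term of $\chi_p(u,v)$ is nonzero. We may
therefore expand the product, using
$\one_\aaa\one_{\aaa'}=\one_{\aaa\cap\aaa'}$, and we define $\mu(\aaa)$
as the coefficient of $\one_\aaa$ in the formal expansion. This gives
Equation \eqref{eq:sieve}.

The index of an intersection of subgroups with pairwise coprime indices
is the product of these indices. Consequently
$$
\sum_\aaa\frac{|\mu(\aaa)|}{[\mmm:\aaa]^\sigma}
\le\prod_p\Big(1+\frac{k_p}{q_p^{\sigma}}+\frac{k_p-1}{q_p^{2\sigma}}\Big)
=\prod_p\Big(1+\frac1{q_p^\sigma}\Big)\Big(1+\frac{k_p-1}{q_p^\sigma}\Big)\,.
$$
By the table, both factors at $p$ are at most $1+p^{-\sigma}$, so the
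product is at most $\zeta(\sigma)^2$. The same expansion with its signs,
at $\sigma=2$, gives
$\prod_p\big(1-k_p\,q_p^{-2}+(k_p-1)\,q_p^{-4}\big)=\delta$.
\cqfd

\noindent{\bf Proof of Theorem \ref{theo:torus}. }
Let $r=|\mmm|\sqrt s$. Multiply Equation \eqref{eq:sieve} by
$g(uv^{-1})$, and sum over the finitely many $v\in\mmm$ with
$0<|v|\le r$ and $u\in\mmm/\OOO v$. This shows that the sum to be
estimated equals $\sum_\aaa\mu(\aaa)\,S_g(\aaa,r)$. Since
$r/|\aaa|=\sqrt s\;[\mmm:\aaa]^{-1/d}$, Lemma \ref{lem:riemann} turns it
into
$$
\frac{\beta}{2\,\omega}\;\langle g\rangle\;s^d\,
\sum_\aaa\frac{\mu(\aaa)}{[\mmm:\aaa]^2}
+\bigO\Big(\|g\|\,s^{d-\frac12}
\sum_\aaa\frac{|\mu(\aaa)|}{[\mmm:\aaa]^{2-\frac1d}}\Big)\,.
$$
As $2-\frac1d>1$, Equation \eqref{eq:series} concludes the proof.
\cqfd

\section{Mertens' formulas and their error terms}
\label{sect:mertens}

\subsection{Imaginary quadratic fields and quaternion algebras}
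\label{subsect:proofs}

\noindent{\bf Proof of Theorems \ref{theo:K} and \ref{theo:A}. }
Let $c=\frac{\beta\delta}{2\omega}$ and $s\ge1$. Two generators of
$\mmm$ differ by a unit, and $\OOO^\times$ is finite, so $P_\mmm(s)$
contains $\bigO(1)$ pairs with $v=0$. Theorem \ref{theo:torus} with
$g=1$ thus gives
\begin{equation}\label{eq:count}
\psi_\mmm(s)=c\,s^d+\bigO(s^{d-\frac12})\,.
\end{equation}

Given $f$, let $g(x)=\sum_{o\in\OOO}f(x+o)$. The number of nonzero terms
at any point is bounded in terms of $\OOO$ and $R$, hence
$\|g\|=\bigO(\|f\|)$. We have
$\langle g\rangle=\frac1\omega\int f\,d\Leb_E$. Since
$(u+ov)v^{-1}=uv^{-1}+o$, the sum in Theorem \ref{theo:torus} is
$\nu_{\mmm,s}(f)$. Therefore
\begin{equation}\label{eq:equid}
\nu_{\mmm,s}(f)=\frac c\omega\;s^d\int f\,d\Leb_E
+\bigO\big(s^{d-\frac12}\,\|f\|\big)\,.
\end{equation}
Applied to a cutoff function, this bounds the mass that
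$s^{-d}\nu_{\mmm,s}$ gives to any fixed ball, uniformly in $s$. A
continuous function with compact support is a uniform limit of Lipschitz
functions supported in a fixed ball. Hence
$\frac{\omega}{c\,s^d}\,\nu_{\mmm,s}\weakstar\Leb_E$.

It remains to compute $c$. For the field $K$, we have $d=2$,
$\beta=\pi$, $\omega=\frac12\sqrt{|D_K|}$, and $\delta$ is the Euler
product of $1/\zeta_K(2)$. Hence
$$
c=\frac{\pi}{\sqrt{|D_K|}\;\zeta_K(2)}\,,\qquad
\frac c\omega=\frac{2\pi}{|D_K|\,\zeta_K(2)}\,.
$$
For the algebra $A$, we have $d=4$, $\beta=\frac{\pi^2}2$ and
$\omega=\frac14D_A$. Since $\zeta(4)=\frac{\pi^4}{90}$ and $D_A$ is
squarefree,
$$
\delta=\prod_p(1-p^{-4})\prod_{p\nmid D_A}(1-p^{-3})
=\frac{90\,D_A^3}{\pi^4\,\zeta(3)\prod_{p|D_A}(p^3-1)}\,,
$$
so that
$$
c=\frac{90\,D_A^2}{\pi^2\,\zeta(3)\prod_{p|D_A}(p^3-1)}\,,\qquad
\frac c\omega=\frac{360\,D_A}{\pi^2\,\zeta(3)\prod_{p|D_A}(p^3-1)}\,.
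$$
With these values, Equations \eqref{eq:count} and \eqref{eq:equid} are
the announced formulas.
\cqfd

\noindent{\bf Remark. } The dependence on $R$, left implicit in
\cite{PP1}, is also unavoidable for the $L^2$ Sobolev norms. Indeed,
replacing $f$ by a sum of $n$ of its $\OOO$-translates with disjoint
supports multiplies the error by $n$, and these norms only by $\sqrt n$.

\subsection{The optimal exponent for quaternion algebras}
\label{subsect:optimal}

The same argument turns a better lattice point count into a better error
term. In this subsection only, we use the finiteness of the set of left
ideal classes of $\OOO$, and the following theorem of Landau \cite{Lan}:
if $Q$ is a positive definite rational quadratic form in four variables,
then for $x\ge2$ the number of integral points in $\{Q\le x\}$ differs
from its volume by $\bigO(x\ln^2x)$, with a constant depending on $Q$.

\begin{prop}
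For every $\epsilon>0$, the two error terms in Theorem \ref{theo:A} may
be replaced by $\bigO(s^{3+\epsilon})$ and, when $f$ is of class
$C^{13}$, by $\bigO(s^{3+\epsilon}\|f\|_{C^{13}})$, with constants
depending also on $\epsilon$. The first one cannot be replaced by
$\operatorname{o}(s^3)$.
\end{prop}

\dem We may assume that $\epsilon<1$. For the first claim, it suffices
to prove Lemma \ref{lem:riemann}, for $\aaa\subset\mmm$, with the error
term $\bigO(\|g\|_{C^{13}}\,t^{6+2\epsilon})$. The rest of the proof is
then unchanged, with $\sigma=\frac{6+2\epsilon}4$ in Equation
\eqref{eq:series}. The case $t<1$ is again trivial. For $t\ge1$, we
expand $g$ in its Fourier series.

By Landau's theorem, the number of $v\in\aaa$ with $|v|\le t\,|\aaa|$ is
$\frac\beta\omega t^4+\bigO(t^{2+2\epsilon})$. This number depends only
on the class of $\aaa$, so the estimate is uniform in $\aaa$. Equation
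\eqref{eq:index} and partial summation give
$S_1(\aaa,r)=\frac\beta{2\omega}t^8+\bigO(t^{6+2\epsilon})$.

Let $e_\xi$ be the character of $\HH/\OOO$ with frequency $\xi\ne0$, and
rescale so that $|\aaa|=1$. The sum of $e_\xi$ over the group
$\aaa v^{-1}/\OOO$ is either $0$ or $|v|^4$. By Equation
\eqref{eq:inner}, it is also $\bigO(|\xi|\,|v|^3)$, so it vanishes
unless $|v|=\bigO(|\xi|)$. Hence $S_{e_\xi}(\aaa,r)=\bigO(|\xi|^8)$.
Since $\widehat g(\xi)=\bigO(\|g\|_{C^{13}}|\xi|^{-13})$ and
$\sum_{\xi\ne0}|\xi|^{-5}$ converges, the nonzero frequencies contribute
$\bigO(\|g\|_{C^{13}})$ in total. This proves the first claim.

Finally, $|v|^2/\Nr(\mmm)$ is an integer for every $v\in\mmm$. Thus
$\psi_\mmm(n+\frac12)=\psi_\mmm(n)$ for every integer $n\ge1$, whereas
the main term increases by at least $2c\,n^3$ between these two points.
\cqfd

\end{document}
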